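\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\floatname{algorithm}{Procedure}

\title{Tight speed bounds for online scheduling with arbitrary flow-time costs, with and without clairvoyance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study online preemptive scheduling with the objective $\sum_j w_j g(F_j)$, where $w_j$ is the weight of job $j$, $F_j$ is its flow time and $g$ is an arbitrary non-decreasing function. The basic question is how much extra speed an algorithm needs in order to be constant-competitive. On a single machine the answer was known to lie between $7/6$ and $2$. Without knowledge of the processing times, or on several machines, algorithms were known only for restricted classes of functions $g$.

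We prove that the threshold on a single machine is exactly $2$, and that it does not depend on whether processing times are known. For every $g$ we give a deterministic non-clairvoyant algorithm that is constant-competitive with speed $2+\epsilon$. For one fixed convex $g$, no randomized clairvoyant algorithm is constant-competitive with speed below $2$. On $m$ identical machines our algorithm needs speed $3-1/m+\epsilon$. On $m$ related machines no constant speed is enough: the threshold is $\Theta(\sqrt m)$, again with or without clairvoyance.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We consider jobs that arrive over time and may be preempted and migrated at no cost. Job $j$ has a \emph{release time} $r_j\ge0$, a \emph{processing time} $p_j$ and a \emph{weight} $w_j>0$, and its \emph{density} is $w_j/p_j$. If it completes at time $C_j$, its \emph{flow time} is $F_j=C_j-r_j$. In the \emph{Generalized Flow Time Problem} (GFP) of Im, Moseley and Pruhs~\cite{IMP}, we are given a non-decreasing function $g:\mathbb{R}^+\to\mathbb{R}^+$ with $g(0)=0$, and we minimize $\sum_j w_j g(F_j)$. Special cases include weighted flow time, its $\ell_k$ norms, and the weight of the jobs that miss a response-time target. Costs with several service tiers, which are neither convex nor concave, are also covered.

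An online algorithm learns of a job at its release. It is \emph{clairvoyant} if it also learns $p_j$ at that time, and \emph{non-clairvoyant} if it learns $p_j$ only when $j$ completes. It is \emph{oblivious} if it does not use $g$. Even for linear $g$, no algorithm has a constant competitive ratio~\cite{BC,Lin}. We therefore use speed augmentation~\cite{KP}: an algorithm is $s$-speed $c$-competitive if, on machines that are $s$ times faster, it pays at most $c$ times the optimal cost on the original machines.

For linear $g$, any speed above $1$ suffices for a constant ratio in all the classical machine models. This paper asks what speed is needed when nothing is assumed about $g$.
\bigskip

\noindent
{\bf Related work.} \
Highest-Density-First (HDF) is $(1+\epsilon)$-speed $O(1/\epsilon)$-competitive for weighted flow time on one machine~\cite{BLMP}. Im {\em et al.}~\cite{IMP} showed that with speed $2+\epsilon$ it is $O(1/\epsilon)$-competitive for every $g$, and that oblivious algorithms need speed $2$. For algorithms that know $g$, their lower bound is $7/6$. They also gave a non-clairvoyant $(1+\epsilon)$-speed algorithm for concave, twice differentiable $g$. Angelopoulos, Lucarelli and Nguyen Kim Thang~\cite{ALT} analyzed GFP through linear programming duality and improved the ratios for concave costs and for equal densities. They proposed non-clairvoyance and multiple machines as the next problems to study.

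Fox {\em et al.}~\cite{FIKM} treated convex $g$. They showed that Weighted Shortest Elapsed Time First (WSETF), which is non-clairvoyant, is $O(1)$-competitive with speed $2+\epsilon$ on one machine and with speed $3+\epsilon$ on identical machines. For non-clairvoyant algorithms that know $g$, they proved lower bounds of $\sqrt2$ and $2-1/m$ on the speed in these two settings.

On related and even unrelated machines, speed $1+\epsilon$ suffices for weighted flow time~\cite{CGKM,AGK} and for its $\ell_k$ norms~\cite{IM}. For weighted flow time this remains true without clairvoyance~\cite{IKMP}; see~\cite{JLZ} for recent results in more general environments. Speed $1+\epsilon$ also suffices for maximum weighted flow time on related machines~\cite{ABFGK}. Etesami~\cite{Ete} considered job-dependent costs under structural assumptions. To our knowledge, no $O(1)$-speed $O(1)$-competitive algorithm for arbitrary $g$ was known without clairvoyance or on more than one machine.
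\bigskip

\noindent
{\bf Contribution.} \
We determine the speed threshold of GFP exactly on one machine, and up to a constant factor on identical and on related machines. Table~\ref{tab:results} gives a summary.

\begin{table}[t]
\centering
{\footnotesize
\begin{tabular}{|l|l||c|c|}
\hline
machines & algorithms & lower bound on the speed & upper bound on the speed\\
\hline\hline
single & clairvoyant & $7/6$ \cite{IMP}; \ $\bm{2}$ & $2$ \cite{IMP}\\
\hline
single & non-clairvoyant & $\sqrt2$ \cite{FIKM}; \ $\bm{2}$ & $2$ for convex $g$ \cite{FIKM}; \ $\bm{2}$\\
\hline
identical & clairvoyant & $\bm{2}$ & $3$ for convex $g$ \cite{FIKM}; \ $\bm{3-1/m}$\\
\hline
identical & non-clairvoyant & $2-1/m$ \cite{FIKM}; \ $\bm{\max\{2,s_m\}}$ & $3$ for convex $g$ \cite{FIKM}; \ $\bm{3-1/m}$\\
\hline
related & both & $\bm{\Omega(\sqrt m)}$ & $\bm{O(\sqrt m)}$\\
\hline
\end{tabular}}
\caption{Speed required for a constant competitive ratio when $g$ is known. An upper bound $u$ means that speed $u+\epsilon$ suffices. The number $s_m\ge1$ solves $s_m+1/s_m=3-1/m$, and tends to $(3+\sqrt5)/2\approx2.618$. New results are in bold, and the new upper bounds hold for every $g$.}
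\label{tab:results}
\end{table}

In Section~\ref{sec:deadlines} we express the objective through deadlines. Section~\ref{sec:framework} analyzes, one deadline at a time, any algorithm that ranks jobs by a non-increasing estimate of their density. As a first application, HDF is $(3-1/m+\epsilon)$-speed $O(1/\epsilon)$-competitive on $m$ identical machines for all $g$ at once (Theorem~\ref{thm:hdf}).

Section~\ref{sec:nonclair} contains our main algorithm. It is non-clairvoyant, and for every $g$ it is $(3-1/m+\epsilon)$-speed $O(\frac1\epsilon\log^2\frac2\epsilon)$-competitive (Theorem~\ref{thm:main}). For $m=1$ the speed is $2+\epsilon$. The difficulty is that a long job can repeatedly delay other jobs while its own cost hardly grows. We control this by capping its estimated density whenever its cost doubles. The cap depends on the age at which the cost will next double, and on the weight of the recent jobs that reached the same age.

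In Section~\ref{sec:lower} we show that speed $2$ is necessary, even for randomized clairvoyant algorithms and one fixed convex $g$ (Theorem~\ref{thm:two}). This closes the single-machine gaps of~\cite{IMP} and~\cite{FIKM}. On identical machines we obtain a stronger bound for non-clairvoyant algorithms (Theorem~\ref{thm:golden}), although the constants do not match for $m\ge2$. Section~\ref{sec:related} shows that the threshold on related machines is $\Theta(\sqrt m)$ (Theorem~\ref{thm:related}), in contrast with the $(1+\epsilon)$-speed results above.

Several ingredients are adapted from earlier work. Estimating density from attained service is the idea behind WSETF and multilevel feedback~\cite{KP,FIKM,BL}. The choice of interval in Lemma~\ref{lem:busy} follows arguments from multiprocessor deadline scheduling~\cite{PSTW,BMS}. Nested windows with rapidly growing weights appear in lower bounds for overloaded systems~\cite{Chr}, and hiding one long job among short ones goes back to~\cite{SWW}. All proofs are self-contained.
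\bigskip

\noindent
{\bf Notation.} \
The machines have speeds $1=\sigma_1\ge\dots\ge\sigma_m>0$, and they are \emph{identical} if all $\sigma_i=1$. Time sharing is allowed: at each time, machine $i$ devotes a fraction $\phi_{ij}$ to job $j$, with $\sum_j\phi_{ij}\le1$ and $\sum_i\phi_{ij}\le1$. With speed $s$, job $j$ is then processed at rate $x_j(t)=s\sum_i\sigma_i\phi_{ij}$.

We assume $p_j\ge1$ for all $j$. As is usual for multilevel feedback~\cite{BL}, the non-clairvoyant algorithm starts its size estimates from this bound. Any known positive lower bound would do, and no guarantee depends on it.

A job is \emph{pending} if it is released and unfinished, and its \emph{age} at time $t$ is $t-r_j$. We write $w(S)$ for the weight of a set of jobs and $|I|$ for the length of an interval. The algorithm has flow times $F_j$ and cost $\ALG$. It is compared with an arbitrary unit-speed \emph{reference schedule}, with flow times $F_j^*$ and cost $\OPT$.

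\section{From cost functions to deadlines}
\label{sec:deadlines}

For $D\in[0,\infty]$, define the late weights
\[
L(D)=w(\{j:F_j\ge D\}),\qquad L^*(D)=w(\{j:F_j^*>D\}).
\]
If $D=\infty$, both are zero. If $D<1$, then $L^*(D)$ is the weight of all jobs. Hence $L(D)\le L^*(D)$ in both cases, and only deadlines $1\le D<\infty$ require an argument.

For $y>0$, let $D(y)=\sup\{t:g(t)\le y\}$. For $i\in\mathbb{Z}$, let $D_i=D(2^i)$, $L_i=L(D_i)$ and $L_i^*=L^*(D_i)$.

\begin{lemma}\label{lem:layers}
We have
\begin{align*}
\ALG&\le\int_0^\infty L(D(y))\,dy, & \int_0^\infty L^*(D(y))\,dy&\le\OPT,\\
\ALG&\le\sum_i2^iL_i<\infty, & \sum_i2^iL_i^*&\le2\,\OPT.
\end{align*}
\end{lemma}
\begin{proof}
Since $g$ is non-decreasing, $F>D(y)$ implies $g(F)>y$, which in turn implies $F\ge D(y)$. Integrating over $y$ gives the first line. For the second line, note that the powers of two below a number $z>0$ have a sum between $z$ and $2z$. The sum $\sum_i2^iL_i$ is finite because $D_i\to\infty$, so that $L_i=0$ for all large $i$.
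\end{proof}

\section{A framework for density-based algorithms}
\label{sec:framework}

In this section and the next, there are $m$ identical machines and the algorithm has speed
\[
s=3-\frac1m+\epsilon,\qquad 0<\epsilon\le1 .
\]
A \emph{density-based} algorithm keeps a piecewise constant \emph{estimate} $\delta_j(t)\ge0$ for each pending job. At all times it runs, each at rate $s$, the $m$ pending jobs with the highest estimates, or all pending jobs if there are fewer. Ties are broken by index.

Fix a deadline $D\in[1,\infty)$. We call job $j$ \emph{long} if $F_j^*>D$, and \emph{delayed} if $F_j^*\le D\le F_j$. Thus $L(D)$ is at most $L^*(D)$ plus the weight of the delayed jobs. For a delayed job, let $\bar\delta_j$ be the minimum of $\delta_j(t)$ over $[r_j,r_j+D)$. We require two properties.

\begin{description}
\item[$(\mathcal{P}1)$ Monotonicity.] Each $\delta_j(t)$ is non-increasing in $t$, and is positive at ages below $D$.
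\item[$(\mathcal{P}2)$ Sparsity with constant $c$.] For every $\theta>0$ and every interval $I$ with $|I|\ge D$, the delayed jobs that are released in $I$ and have $\bar\delta_j\le\theta$ weigh at most $c\,\theta\,m|I|$ in total.
\end{description}

The first lemma shows that a job can be delayed only if the algorithm spends a substantial amount of work on long jobs.

\begin{lemma}\label{lem:busy}
Assume $(\mathcal{P}1)$. Let $j$ be delayed, and let $0<\theta\le\bar\delta_j$. There is an interval $I\supseteq[r_j,r_j+D]$ during which the algorithm performs at least $\epsilon m|I|$ units of work on long jobs whose current estimate is at least $\theta$.
\end{lemma}
\begin{proof}
Call a job \emph{high} at time $t$ if it is pending and its estimate is at least $\theta$. Let $Q(a,b)$ be the work done on high jobs during $[a,b]$.

Suppose that some job $h$ is high throughout $[a,b)$ and receives $e$ units of work in this interval. At each time of the interval, either $m$ high jobs run or $h$ runs. The total rate of the high jobs is therefore at least $sm-(m-1)x_h(t)$, and so
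\begin{equation}\label{eq:Q}
Q(a,b)\ge sm(b-a)-(m-1)e .
\end{equation}

Let $\rho=sm-(m-1)=(2+\epsilon)m$ and $t_1=r_j+D$. Job $j$ is high throughout $[r_j,t_1)$, and $p_j\le F_j^*\le D$. By~\eqref{eq:Q}, $Q(r_j,t_1)\ge\rho D$. Let $t_0\le r_j$ be the least real number with $Q(t_0,t_1)\ge\rho(t_1-t_0)$, and let $I=[t_0,t_1]$. The minimum exists because $Q$ is continuous and bounded.

Consider a job $h$ that is released before $t_0$ and is high at some time in $I$. By $(\mathcal{P}1)$ it is high throughout $[r_h,t_0]$. The choice of $t_0$ gives $Q(r_h,t_0)<\rho(t_0-r_h)$. If $e$ is the work that $h$ has received by time $t_0$, then~\eqref{eq:Q} yields
\[
(m-1)e>(m-1)(t_0-r_h).
\]
For $m=1$, no such job exists. For $m>1$ we get $e>t_0-r_h$, so by time $t_0$ the algorithm has done at least as much work on $h$ as the reference schedule.

It follows that, for every job, its contribution to $Q(t_0,t_1)$ is at most the work that the reference schedule does on it after $t_0$. If the job is not long and is released by $t_1$, the reference schedule finishes it by $t_1+D$. Hence the jobs that are not long contribute at most $m(|I|+D)\le2m|I|$. The remaining work, at least $\epsilon m|I|$, is on long jobs.
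\end{proof}

We now combine these intervals into one function $\gamma(t)$. It can be read as the price of machine time, much like the dual variable of the capacity constraint in~\cite{ALT}.

\begin{theorem}\label{thm:framework}
Assume $(\mathcal{P}1)$ and $(\mathcal{P}2)$. There is a step function $\gamma\ge0$ of bounded support such that, with
\[
\Gamma=m\int\gamma(t)\,dt,\qquad H=\sum_{j\text{ long}}\int x_j(t)\min\{\delta_j(t),\gamma(t)\}\,dt,
\]
the following hold:
\begin{itemize}
\item[(a)] $L(D)\le L^*(D)+4c\,\Gamma$;
\item[(b)] $\epsilon\,\Gamma\le4H$;
\item[(c)] every time $t$ lies in an interval of length $D$ on which $\gamma\ge\gamma(t)$.
\end{itemize}
\end{theorem}
\begin{proof}
For each delayed job $j$, let $\theta_j$ be the largest power of two that is at most $\bar\delta_j$. Let $I_j$ be the interval that Lemma~\ref{lem:busy} gives for $j$ and $\theta_j$. For each power of two $\theta$, let $U_\theta$ be the union of the intervals $I_j$ with $\theta_j=\theta$. Define $\gamma(t)$ as the largest $\theta$ with $t\in U_\theta$, or zero if there is none. Part~(c) holds because $|I_j|\ge D$. Summing a geometric series at each time gives
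\begin{equation}\label{eq:Gamma}
\Gamma\le m\sum_\theta\theta\,|U_\theta|\le2\Gamma .
\end{equation}

The delayed jobs with $\theta_j=\theta$ are released in $U_\theta$ and have $\bar\delta_j<2\theta$. Each component of $U_\theta$ has length at least $D$. By $(\mathcal{P}2)$, these jobs weigh at most $2c\,\theta\,m|U_\theta|$. Together with~\eqref{eq:Gamma}, this proves~(a).

For~(b), take a minimal subfamily of the intervals that form $U_\theta$ with the same union. It covers each point at most twice. Lemma~\ref{lem:busy} then gives
\[
\epsilon m|U_\theta|\le2\sum_{j\text{ long}}\int_{U_\theta}x_j(t)\,\mathbf{1}[\delta_j(t)\ge\theta]\,dt .
\]
Multiply by $\theta$ and sum over $\theta$. For given $j$ and $t$, the powers of two with $t\in U_\theta$ and $\theta\le\delta_j(t)$ sum to at most $2\min\{\delta_j(t),\gamma(t)\}$. Now~(b) follows from~\eqref{eq:Gamma}.
\end{proof}

\subsection{Online GFP on identical machines with clairvoyance}

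HDF is the density-based algorithm with $\delta_j(t)=w_j/p_j$.

\begin{theorem}\label{thm:hdf}
On $m$ identical machines, HDF with speed $3-1/m+\epsilon$ satisfies $L(D)\le(1+32/\epsilon)L^*(D)$ for every $D$. It is therefore $(1+32/\epsilon)$-competitive for every $g$.
\end{theorem}
\begin{proof}
Property $(\mathcal{P}1)$ is immediate. The reference schedule executes all delayed jobs released in $I$ within an interval of length $|I|+D$. Thus
\begin{equation}\label{eq:volume}
\sum_{j\text{ delayed},\ r_j\in I}p_j\le2m|I|\qquad\text{whenever }|I|\ge D,
\end{equation}
which gives $(\mathcal{P}2)$ with $c=2$. Moreover, $H\le\sum_{j\text{ long}}(w_j/p_j)p_j=L^*(D)$. Apply Theorem~\ref{thm:framework} and Lemma~\ref{lem:layers}.
\end{proof}

\section{Online GFP without clairvoyance}
\label{sec:nonclair}

We begin with some intuition. Without clairvoyance, the natural estimate is the weight of a job divided by the work it has received, as in WSETF. A long job then contributes about $w_j$ to $H$ each time its attained service doubles. This loss is real. Let $g$ be a single step, and release one huge job of weight $1$. During each doubling, it can block a stream of short jobs of slightly lower density and constant total weight. The optimal schedule pays only for the huge job.

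We would like a job to contribute to $H$ once per doubling of its \emph{cost}. If the cost will not double again before age $T$, it is natural to treat the job as having size about $T$. Doing this for each job separately would give too low a priority to a large group of short jobs. We therefore cap the estimate by the density that the whole group would have if its total size were $mT$.

Formally, the \emph{checkpoints} are the numbers $2^{\lceil\log_2D_i\rceil}$ with $1\le D_i<\infty$. For a checkpoint $\tau$, let $\tau^+$ be the next larger checkpoint, or $\infty$ if there is none. Let $E_\tau$ be the set of jobs that are still pending at age $\tau$. Our algorithm is the density-based algorithm whose estimates are maintained by Procedure~\ref{proc:est}.

\begin{algorithm}[h]
\begin{algorithmic}[1]
\STATE At the release of $j$, set $q_j\gets1$ and $\kappa_j\gets\infty$
\IF{$j$ has received $q_j$ units of work and is not finished}
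  \STATE $q_j\gets2q_j$
\ENDIF
\IF{the age of $j$ equals a checkpoint $\tau$ and $j$ is not finished}
  \STATE Let $W$ be the weight of the jobs of $E_\tau$ released in $(r_j-\tau^+,r_j]$
  \STATE $\kappa_j\gets\min\{\kappa_j,\ W/(m\tau^+)\}$, where $W/\infty=0$
\ENDIF
\STATE At all times, $\delta_j=\min\{w_j/q_j,\ \kappa_j\}$
\end{algorithmic}
\caption{Maintenance of the estimate of job $j$; lines 2--6 are applied whenever their conditions hold.}
\label{proc:est}
\end{algorithm}

The weight $W$ in line~5 is known when it is needed, since every job released by $r_j$ has either finished or reached age $\tau$. The procedure does not use processing times, and it changes each estimate finitely often. If $j$ is pending and has received $e$ units of work, then
\begin{equation}\label{eq:q}
e\le q_j\le2p_j .
\end{equation}

Fix an index $i$ with $1\le D_i<\infty$. We apply Section~\ref{sec:framework} with $D=D_i$. Let $\tau_0$ be the checkpoint of $D$, so that $D\le\tau_0<2D$.

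\begin{lemma}[sparsity]\label{lem:sparse}
Procedure~\ref{proc:est} satisfies $(\mathcal{P}1)$, and satisfies $(\mathcal{P}2)$ with $c=7$.
\end{lemma}
\begin{proof}
Estimates never increase. Every checkpoint $\tau<D$ has $\tau^+\le\tau_0$, so estimates are positive at ages below $D$. This proves $(\mathcal{P}1)$.

Let $|I|\ge D$, and consider the delayed jobs released in $I$ with $\bar\delta_j\le\theta$. Those for which $w_j/q_j$ drops to $\theta$ or less have $w_j\le2\theta p_j$ by~\eqref{eq:q}. By~\eqref{eq:volume}, they weigh at most $4\theta m|I|$.

Each remaining job $j$ received a cap of at most $\theta$ at some checkpoint $\tau<D$. Associate with $j$ the interval $J_j=(r_j-\tau^+,r_j]$, which has length less than $2D$. All delayed jobs belong to $E_\tau$. By line~6, the delayed jobs released in $J_j$ therefore weigh at most $\theta m|J_j|$.

Cover the release times of the remaining jobs from right to left, each time choosing $J_j$ for a job $j$ with the latest uncovered release time. The chosen intervals are disjoint, and their total length is at most $|I|+2D\le3|I|$. Hence the remaining jobs weigh at most $3\theta m|I|$.
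\end{proof}

Let $\gamma$, $\Gamma$ and $H$ be given by Theorem~\ref{thm:framework}. To bound $H$, we use the parameters
\[
k=15+\lceil\log_2(1/\epsilon)\rceil,\qquad\eta=2^{-k}\le\epsilon/2^{15},
\]
which appear only in the analysis. The next lemma bounds the contribution of a group of jobs whose estimates are truncated at a common value.

\begin{lemma}\label{lem:group}
Let $S$ be a set of jobs released in an interval of length $T$, and let $\Theta\ge0$. Then
\[
\sum_{j\in S}\int_{r_j}^{r_j+T}x_j(t)\min\{\delta_j(t),\Theta\}\,dt
\le\min\bigl\{8\Theta mT,\ (k+1)\,w(S)+8\eta\,\Theta mT\bigr\}.
\]
\end{lemma}
\begin{proof}
We may assume $\Theta>0$. Let $e_j$ be the work that $j$ receives by age $T$. All this work is done in an interval of length $2T$, so $\sum_{j\in S}e_j\le2smT\le8mT$. This gives the first bound.

By~\eqref{eq:q}, the term of job $j$ is at most $\int_0^{e_j}\min\{w_j/e,\Theta\}\,de$. The range $e\le w_j/\Theta$ contributes at most $w_j$. The range from $w_j/\Theta$ to $w_j/(\eta\Theta)$ contributes at most $w_j\ln(1/\eta)\le kw_j$. The rest contributes at most $\eta\Theta e_j$. Summing over $S$ gives the second bound.
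\end{proof}

\begin{lemma}\label{lem:harm}
We have $H\le(k+1)^2L_i^*+48\eta\,\Gamma+16R_i$, where
\[
R_i=\eta\sum_{i\le h<i+k}L_h+\sum_{h\ge i+k}L_h .
\]
\end{lemma}
\begin{proof}
We split the integrals in $H$ according to the age of the job.

\medskip
\noindent
{\em Ages below $\tau_0$.} \
Partition time into intervals $J$ of length $\tau_0$. Let $\widehat J$ be the union of $J$ and the next interval, and let $\Theta_J$ be the maximum of $\gamma$ on $\widehat J$. A job released in $J$ spends its ages below $\tau_0$ inside $\widehat J$. By Lemma~\ref{lem:group}, applied to the long jobs released in each $J$, these ages contribute at most
\[
(k+1)L_i^*+8\eta\sum_J\Theta_Jm\tau_0 .
\]
By Theorem~\ref{thm:framework}(c), there is an interval of length $\tau_0/2<D$ that meets $\widehat J$ and on which $\gamma\ge\Theta_J$. It lies in the $(\tau_0/2)$-neighborhood of $\widehat J$. These neighborhoods have length $3\tau_0$, so almost every time lies in three of them. Thus $\sum_J\Theta_Jm\tau_0/2\le3\Gamma$, and the contribution is at most $(k+1)L_i^*+48\eta\,\Gamma$.

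\medskip
\noindent
{\em Ages in $[\tau,\tau^+)$, for a checkpoint $\tau\ge\tau_0$.} \
If $\tau^+=\infty$, the estimates at these ages are zero and there is no contribution. Otherwise, choose an index $h\ge i$ such that $\tau$ is the checkpoint of $D_h$. Different checkpoints get different indices, and $w(E_\tau)\le L_h$ because $\tau\ge D_h$.

Partition time into intervals $J$ of length $\tau^+$. Define $\Theta_J$ so that $\Theta_Jm\tau^+$ is the weight of the jobs of $E_\tau$ released in $J$ or in the preceding interval. Then $\sum_J\Theta_Jm\tau^+\le2L_h$. By line~6, a job released in $J$ has an estimate of at most $\Theta_J$ from age $\tau$ onward. Applying Lemma~\ref{lem:group} to the long jobs released in each $J$, we find that these ages contribute at most
\[
\min\bigl\{16L_h,\ (k+1)L_i^*+16\eta L_h\bigr\}.
\]
We use the second bound for the at most $k$ checkpoints with $h<i+k$, and the first bound for all others. Adding the contributions proves the lemma.
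\end{proof}

The term $R_i$ involves the algorithm's own late weight, so Lemma~\ref{lem:harm} gives no guarantee for a single deadline. It can, however, be absorbed when we sum over the deadlines.

\begin{theorem}\label{thm:main}
For every non-decreasing $g$, every $m\ge1$ and every $\epsilon\in(0,1]$, the non-clairvoyant algorithm of Procedure~\ref{proc:est} is $(3-1/m+\epsilon)$-speed $O(\frac1\epsilon\log^2\frac2\epsilon)$-competitive for GFP on $m$ identical machines. The hidden constant is absolute.
\end{theorem}
\begin{proof}
Let $1\le D_i<\infty$. Since $192\eta\le\epsilon/2$, Theorem~\ref{thm:framework}(b) and Lemma~\ref{lem:harm} give
\[
\epsilon\,\Gamma\le8(k+1)^2L_i^*+128R_i .
\]
By Theorem~\ref{thm:framework}(a) with $c=7$,
\begin{equation}\label{eq:rec}
L_i\le\Bigl(1+\frac{224(k+1)^2}{\epsilon}\Bigr)L_i^*+\frac{3584}{\epsilon}R_i .
\end{equation}
This inequality also holds for all other indices $i$, since they satisfy $L_i\le L_i^*$.

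Multiply~\eqref{eq:rec} by $2^i$ and sum over $i$. The coefficient of $L_h$ in $\sum_i2^iR_i$ is at most
\[
\eta\sum_{i\le h}2^i+\sum_{i\le h-k}2^i=4\eta\,2^h .
\]
As $3584\cdot4\eta/\epsilon\le1/2$, the terms $R_i$ contribute at most half of the finite sum $\sum_h2^hL_h$. Lemma~\ref{lem:layers} now yields
\[
\ALG\le\sum_i2^iL_i\le4\Bigl(1+\frac{224(k+1)^2}{\epsilon}\Bigr)\OPT. \qedhere
\]
\end{proof}

\section{A framework for lower bounds}
\label{sec:lower}

All our lower bounds use the same increasing convex function,
\[
g_0(t)=\exp(e^t)-e,
\]
and hold for randomized algorithms that know it. The adversary does not see the random bits. The property that we need is that, for all $0<a<b$ and all $N$,
\begin{equation}\label{eq:growth}
\frac{g_0(\lambda b)}{(\lambda\,g_0(\lambda a))^N}\to\infty\qquad\text{as }\lambda\to\infty .
\end{equation}

The idea is to choose weights that force a competitive algorithm to meet a whole family of deadlines. The optimal schedule only has to meet a few of them, chosen according to when the input stops.

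A \emph{template} is a finite rooted tree. Each node $v$ has a \emph{window} $[r_v,r_v+d_v)$ and a set of jobs released at $r_v$. Their processing times may be random, and their weights are not yet fixed. The windows of the children of $v$ are disjoint subintervals of the window of $v$. We write $\pi(u)$ for the parent of $u$. The \emph{chain} of $v$ consists of $v$ and its ancestors. An algorithm \emph{misses} $v$ if some job of $v$ is unfinished at time $r_v+d_v$.

For a speed $s$ and a class of algorithms, clairvoyant or non-clairvoyant, we require two properties.

\begin{description}
\item[$(\mathcal{Q}1)$] There is $\xi\in(0,1)$ with the following property. For every node $v$ and every outcome of the processing times, the jobs released before $r_v+d_v$ have a unit-speed schedule in which each job of a node $u$ has flow time at most $(1-\xi)d_u$ if $u$ is in the chain of $v$, and at most $(1-\xi)d_{\pi(u)}$ otherwise.
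\item[$(\mathcal{Q}2)$] There is $\beta>0$ such that every deterministic $s$-speed algorithm of the class misses some node with probability at least $\beta$. This holds for every scaling of time and every assignment of one weight to each node.
\end{description}

\begin{theorem}\label{thm:forcing}
If a template satisfies $(\mathcal{Q}1)$ and $(\mathcal{Q}2)$, then no randomized algorithm of the class is $s$-speed $O(1)$-competitive for $g_0$.
\end{theorem}
\begin{proof}
Let the template have $N$ nodes and $M$ jobs. Multiply all release and processing times by a large number $\lambda$, and write $G(t)=g_0(\lambda t)$. We take $\lambda$ large enough that all processing times, and all values of $G$ used below, are at least $1$.

List the nodes in post-order, visiting children from left to right in time. Give the first node the value $z=1$. If $u'$ follows $u$ in the list, set
\[
z_{u'}=\lambda\,G\bigl((1-\xi)d_{\pi(u)}\bigr)\,z_u .
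\]
Give each job of $u$ the weight $z_u/G(d_u)$. Missing $u$ then costs at least $z_u$.

For a node $v$, let $\mathcal{I}_v$ be the instance formed by the jobs released before $r_v+d_v$. We claim that, in the schedule of $(\mathcal{Q}1)$, every job of $\mathcal{I}_v$ costs at most $z_v/\lambda$. Let $u$ be the node of the job.

Suppose that $u$ is not in the chain of $v$. Then $u$ is a descendant of $v$ or lies to its left, so $u$ precedes $v$ in the list. The job costs at most
\[
z_u\,G\bigl((1-\xi)d_{\pi(u)}\bigr)=z_{u'}/\lambda\le z_v/\lambda .
\]

Suppose that $u$ is in the chain of $v$. Every node of the list from $v$ up to, but excluding, $u$ is a descendant of $u$. Hence $z_u\le z_v\,(\lambda G((1-\xi)d_u))^N$, and the job costs at most
\[
z_u\,\frac{G((1-\xi)d_u)}{G(d_u)}\le\frac{z_v}{\lambda}\cdot\frac{(\lambda G((1-\xi)d_u))^{N+1}}{G(d_u)} .
\]
By~\eqref{eq:growth}, the last fraction is at most $1$ when $\lambda$ is large. This proves the claim, so the optimal cost of $\mathcal{I}_v$ is at most $Mz_v/\lambda$.

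Now run a randomized algorithm on the full instance. By $(\mathcal{Q}2)$, some node $v$ is missed with probability at least $\beta/N$. The algorithm behaves in the same way on $\mathcal{I}_v$ until the window of $v$ ends, so its expected cost on $\mathcal{I}_v$ is at least $\beta z_v/N$. For some outcome of the processing times, its ratio is therefore at least $\lambda\beta/(NM)$. This is unbounded as $\lambda$ grows.
\end{proof}

\subsection{Identical machines and clairvoyant algorithms}
\label{subsec:two}

Let $n$ be a large integer, and let $\xi=1/(n+3)$. The root has the window $[0,n+3)$. It has $n$ children, with windows $[h-1,h)$ for $h=1,\dots,n$, and each child holds $m$ jobs of size $1-\xi$. The jobs of the root are specified below. They have size at most $n$ each, and at most $mn$ in total.

\begin{lemma}\label{lem:star}
On $m$ identical machines, this template satisfies $(\mathcal{Q}1)$.
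\end{lemma}
\begin{proof}
Run each root job $j$ at rate $p_j/n$ during $[0,n]$, and run the jobs of child $h$ during $[n+h-1,n+h]$. All flow times are at most $n+1$. This schedule works when $v$ is the root.

When $v$ is a child, pause this schedule for one unit of time at $r_v$, and run the jobs of $v$ during the pause. They have flow time $1-\xi$. All other flow times are at most $n+2=(1-\xi)(n+3)$.
\end{proof}

\begin{theorem}\label{thm:two}
For every $m\ge1$ and every $s<2$, no randomized clairvoyant algorithm is $s$-speed $O(1)$-competitive for GFP with cost function $g_0$ on $m$ identical machines.
\end{theorem}
\begin{proof}
Give the root $m$ jobs of size $n$. An algorithm that misses no node performs $(2-\xi)mn$ units of work by time $n+3$. For large $n$, this exceeds $sm(n+3)$. Hence $(\mathcal{Q}2)$ holds with $\beta=1$, and Theorem~\ref{thm:forcing} applies.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:two} show that the speed threshold on a single machine is exactly $2$, with or without clairvoyance.

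\subsection{Identical machines and non-clairvoyant algorithms}

\begin{theorem}\label{thm:golden}
Let $s\ge1$ satisfy $s+1/s<3-1/m$. No randomized non-clairvoyant algorithm is $s$-speed $O(1)$-competitive for GFP with cost function $g_0$ on $m$ identical machines.
\end{theorem}
\begin{proof}
Use the template of Section~\ref{subsec:two}, and give the root $K=(m-1)n+1$ jobs. One of them, chosen uniformly at random, has size $n$. The others have size $1$. By Lemma~\ref{lem:star}, it remains to prove $(\mathcal{Q}2)$.

The assumption on $s$ is equivalent to $(s-1)m(1-1/s)<m-1$. We can therefore choose $\alpha\in(1-1/s,1)$ with $(s-1)m\alpha<m-1$. Let $t=\lceil\alpha n\rceil$. There is $\beta>0$ such that, for large $n$,
\begin{equation}\label{eq:choice}
(s-1+\xi)mt+m\le(1-\beta)K\qquad\text{and}\qquad s(n+3-t)<n-1 .
\end{equation}

Fix a deterministic algorithm, and consider an auxiliary run in which all $K$ root jobs have size $1$. Let $t'\le t$ be the first time at which this run misses a child, or let $t'=t$ if it misses none by time $t$. The first $t'-1$ children are finished by time $t'$. So the work done on root jobs by then is at most
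\[
smt'-(1-\xi)m(t'-1)\le(s-1+\xi)mt+m .
\]
By~\eqref{eq:choice}, at least $\beta K$ root jobs are unfinished at time $t'$.

With probability at least $\beta$, the job of size $n$ is one of these. The actual run then coincides with the auxiliary run up to time $t'$. Either it misses a child, or $t'=t$ and this job still needs more than $n-1$ units of work. In the latter case the root is missed, by~\eqref{eq:choice}.
\end{proof}

\section{Online GFP on related machines}
\label{sec:related}

On identical machines, the optimal schedule eventually needs the same capacity for the jobs that it postpones. On related machines it can move them to slow machines, which are too slow for the algorithm to meet its deadlines. This allows us to nest the construction to a large depth.

\begin{lemma}\label{lem:rel-lower}
Let $s$ be a positive integer, and let $m\ge10s^2+1$. Suppose that one machine has speed $1$ and the others have speed $1/(4s)$. No randomized clairvoyant algorithm is $s$-speed $O(1)$-competitive for $g_0$ on these machines.
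\end{lemma}
\begin{proof}
Let $B=4s$. The template is a complete $B$-ary tree with heights $0,\dots,5s-1$. A node of height $\ell$ has a window of length $B^\ell$, which is partitioned by the windows of its children. It holds one job, of size $B^\ell/2$.

We verify $(\mathcal{Q}1)$ with $\xi=1/3$. Given $v$, run the jobs of its chain on the fast machine, giving priority to smaller jobs. The job at height $\ell$ has flow time at most
\[
\frac12\sum_{h\le\ell}B^h\le\frac23B^\ell .
\]
Start every other job on a slow machine at its release. A job of height $\ell$ then takes time $2sB^\ell=B^{\ell+1}/2$, which is half of its parent's window. At most $2s$ jobs of each height run at once, so $10s^2$ slow machines are enough.

For $(\mathcal{Q}2)$, suppose that an $s$-speed algorithm misses no node. Its slow machines have speed $1/4$, so a job of height $\ell$ receives at most $B^\ell/4$ units from them during its window. It must therefore receive at least $B^\ell/4$ units from the fast machine. If $T$ is the length of the root's window, each of the $5s$ heights requires at least $T/4$ units of work from the fast machine. The total exceeds $sT$, a contradiction. The lemma follows from Theorem~\ref{thm:forcing}.
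\end{proof}

\begin{lemma}\label{lem:rel-upper}
For every $g$ and any $m$ related machines, there is a deterministic non-clairvoyant algorithm that is $4(\lceil\sqrt m\rceil+1)$-speed $O(1)$-competitive.
\end{lemma}
\begin{proof}
Let $b=\lceil\sqrt m\rceil+1$. With speed $4b$, machine $i$ can simulate $\lfloor b\sigma_i\rfloor$ machines of speed $4$ by time sharing. Let $m'=\sum_i\lfloor b\sigma_i\rfloor$.

We claim that $m'\ge\sum_i\sigma_i$. The machines with $b\sigma_i<1$ have total speed at most $m/b$. Machine $1$ contributes $b\ge1+m/b$ to $m'$, which accounts for itself and for all of them. Every other machine contributes at least $1\ge\sigma_i$.

A unit-speed schedule on the related machines processes each job at rate at most $1$, and all jobs together at rate at most $m'$. It is therefore also a unit-speed schedule on $m'$ identical machines. Run the algorithm of Theorem~\ref{thm:main}, with $\epsilon=1$, on the $m'$ simulated machines.
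\end{proof}

The two lemmas give the following result.

\begin{theorem}\label{thm:related}
On $m$ related machines, speed $\Theta(\sqrt m)$ is necessary and sufficient for a constant competitive ratio for all cost functions. The upper bound is deterministic and non-clairvoyant. The lower bound holds for randomized clairvoyant algorithms, a fixed convex cost function and two distinct machine speeds.
\end{theorem}

\section{Conclusion}
\label{sec:conclusion}

We determined the speed needed for arbitrary flow-time costs: the threshold is $2$ on one machine, between $2$ and $3-1/m$ on identical machines, and $\Theta(\sqrt m)$ on related machines. None of these bounds requires clairvoyance.

Our two algorithms use different information. HDF uses the processing times but not $g$, while Procedure~\ref{proc:est} uses $g$ but not the processing times. We do not know whether an algorithm with constant speed can do without both. The exact threshold on $m\ge2$ identical machines also remains open. So does its order of growth on unrelated machines, where Lemma~\ref{lem:rel-lower} gives $\Omega(\sqrt m)$. Finally, our lower bounds use a doubly exponential cost function, and it would be interesting to know how the threshold depends on the growth of $g$.

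\end{document}
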